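\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal lower Marcinkiewicz--Zygmund bounds, with applications to random vectors and standard errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent zero-mean random variables $X_i$, not assumed symmetric, the best constant $K_p$ in the inequality $\E(\sum X_i^2)^{p/2}\le K_p\E|\sum X_i|^p$ is found for $p=1$ and for all $p\ge p_*=3.2698\dots$. In particular, $K_1=1+1/\sqrt2$; this is what becomes of Szarek's constant $\sqrt2$ when symmetry is dropped. Further, $K_p=1$ exactly when $p=2$ or $p_*\le p\le8$, and $K_p\sim2^{p/2}/(2ep)$ as $p\to\infty$. Sharp bounds for random vectors, standard errors and exponential moments follow.
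\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

To bound a moment of a sum of independent random variables (r.v.'s) from below, one usually compares the sum with its square function. Let $X_1,\dots,X_n$ be independent real-valued zero-mean r.v.'s, and put
\[
S:=X_1+\dots+X_n,\qquad V:=(X_1^2+\dots+X_n^2)^{1/2}.
\]
Marcinkiewicz and Zygmund \cite{MZ37,MZ38} showed that for each $p\ge1$
\begin{equation}\label{eq:MZ}
\E V^p\le K_p\E|S|^p,
\end{equation}
with a finite factor depending only on $p$. Throughout, $K_p$ denotes the least factor that serves for all $n$ and all such $X_i$.

For symmetric summands, conditioning on the $|X_i|$ turns \eqref{eq:MZ} into Khinchin's inequality; see e.g.\ \cite{ferger}. The best factor is then $\sqrt2$ for $p=1$, by Szarek's solution \cite{szarek} of Littlewood's problem. It was found by Haagerup \cite{haagerup} for $1<p<2$, and it is $1$ for $p\ge2$. For general summands, the customary step is to insert independent random signs $\varepsilon_i$ and use $\E|\sum\varepsilon_iX_i|^p\le2^p\E|S|^p$, which gives
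\begin{equation}\label{eq:crude}
K_1\le2\sqrt2,\qquad K_p\le2^p\quad(p\ge2).
\end{equation}
Burkholder's martingale inequality \cite{burk} gives $K_p\le\max(p-1,\frac1{p-1})^p$, which is better near $p=2$ but says nothing at $p=1$. Apart from values such as $K_2=K_4=1$, obtained by expanding the power, we know of no earlier determination of $K_p$.

Much is lost in \eqref{eq:crude}, and yet the symmetric constants do not always survive. We shall see that $K_1=1.707\dots$, that $K_8$ is $1$ rather than $256$, and that $K_p>1$ as soon as $p>8$. Theorems~\ref{th:1} and~\ref{th:p} give $K_p$ for $p=1$ and for all $p\ge3.2698\dots$, and Theorem~\ref{th:red} treats more general moment functions. Some consequences are collected in Section~\ref{appl}.

The starting point is the idea by which Pinelis \cite{recenter} replaced the factor $2^p$ in $\E|X-\E X|^p\le2^p\E|X|^p$ by the optimal one. A zero-mean law is a mixture of zero-mean laws with at most two atoms, so an inequality linear in the law need only be checked on those. Applied to each summand in \eqref{eq:MZ}, this still leaves $2n$ parameters, with $n$ unbounded. The work below consists in using special properties of two-point laws to remove the dependence on $n$.

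\section{Summary and discussion}\label{summary}

For positive $a$ and $b$, write $X_{a,b}$ for a zero-mean r.v.\ taking the values $-a$ and $b$; the probability of $b$ is then $a/(a+b)$. The following example will be extremal in several cases. For $q\in(0,1)$, let
\begin{equation}\label{eq:pair}
n=2,\quad\text{with $X_1$ and $-X_2$ independent copies of $X_{q,1-q}$.}
\end{equation}
Then $\E|S|^p=2q(1-q)$, and the ratio $\E V^p/\E|S|^p$ equals
\begin{equation}\label{eq:R}
R(p,q):=\big(q^2+(1-q)^2\big)^{p/2}+2^{p/2-1}\big(q(1-q)^{p-1}+(1-q)q^{p-1}\big).
\end{equation}

\begin{theorem}\label{th:1}
One has $K_1=1+1/\sqrt2$. That is,
\begin{equation}\label{eq:1}
\E|S|\ge(2-\sqrt2)\E V,
\end{equation}
and the factor $2-\sqrt2$ cannot be increased, even for $n=2$. The inequality is strict unless all the $X_i$ vanish almost surely.
\end{theorem}

The proofs are deferred to Section~\ref{proofs}.

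For moment functions that are convex enough, two summands are already the worst case.

\begin{theorem}\label{th:red}
Let $F\colon[0,\infty)\to[0,\infty)$ be continuously differentiable, with both $F$ and $F'$ convex, and let $f\colon\R\to[0,\infty)$ be a Borel function. Suppose that
\begin{equation}\label{eq:Ff}
\E F(V^2)\le\E f(S)
\end{equation}
whenever $n=2$ and each of $X_1,X_2$ takes at most two values. Then \eqref{eq:Ff} holds for all $n$ and all independent zero-mean $X_1,\dots,X_n$.
\end{theorem}

Let us turn to the powers. The function $p\mapsto2^p-2^{p/2}-2p$ is strictly convex on $[0,\infty)$, vanishes at $0$, is negative at $2$, and tends to $\infty$. So the equation
\begin{equation}\label{eq:p*}
2^p-2^{p/2}=2p
\end{equation}
has exactly one positive root, $p_*=3.2698\dots$.

\begin{theorem}\label{th:p}\
\begin{enumerate}
\item[(i)] If $p_*\le p\le8$, then $K_p=1$.
\item[(ii)] If $p>8$, then
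\[
K_p=\max_{0<q<1/2}R(p,q)>1.
\]
Equality in \eqref{eq:MZ} holds for the pair \eqref{eq:pair} with any maximizing $q$.
\item[(iii)] If $1\le p<2$ or $2<p<p_*$, then $K_p>1$. Thus $K_p=1$ if and only if $p\in\{2\}\cup[p_*,8]$.
\item[(iv)] One has $K_p<2^{p/2}$ for all $p\ge p_*$, and
\[
K_p\sim\frac{2^{p/2}}{2ep}\quad\text{as }p\to\infty.
\]
\end{enumerate}
\end{theorem}

For instance, $R(10,q)=1+6u-88u^2+240u^3-176u^4$ with $u=q(1-q)$, whence $K_{10}=1.114\dots$. The single formula
\[
K_p=\sup_{0<q<1}R(p,q)
\]
covers $p=1$, $p=2$ and all $p\ge p_*$.

Several other known ideas enter the proofs. For Theorem~\ref{th:1} we follow Haagerup \cite{haagerup} in treating a dominant summand separately and otherwise applying the arithmetic--geometric mean inequality to characteristic functions. His weights are the variances. Ours come from a function that is quadratic near $0$ and linear at infinity, in the spirit of Klass \cite{klass}, normalized so that nothing is lost for \eqref{eq:pair} as $q\downarrow0$. In the proof of Theorem~\ref{th:p}, moment inequalities for two summands are derived from pointwise ones containing extra terms of zero mean; cf.\ Cox and Kemperman \cite{CK}.

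\begin{remark}
For $p\in(1,2)\cup(2,p_*)$ the value of $K_p$ is not determined here. For $p\in(0,1)$ no finite factor is possible in \eqref{eq:MZ}, since $R(p,q)\to\infty$ as $q\downarrow0$. So Theorem~\ref{th:1} is the endpoint case of the inequality.
\end{remark}

\begin{remark}
In the opposite direction, symmetrization gives $\E|S|\le2\E V$. For $n$ independent copies of $X_{1,b}$ one has $\E|S|\to2n$ and $\E V\to n+\sqrt n$ as $b\to\infty$. Hence both factors in
\[
(2-\sqrt2)\E V\le\E|S|\le2\E V
\]
are optimal.
\end{remark}

\section{Applications: random vectors, standard errors and exponential moments}\label{appl}

Szarek's inequality was extended to Rademacher sums in normed spaces by Lata{\l}a and Oleszkiewicz \cite{LO}. Without symmetry one has the following result. It applies in particular to complex-valued r.v.'s and to random vectors in a separable Hilbert space.

\begin{corollary}\label{cor:vec}
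Let $Y_1,\dots,Y_n$ be independent Bochner-integrable zero-mean random vectors in a nonzero Banach space that is isometric to a subspace of a real $L^1$ space. Then
\[
\E\Big\|\sum_1^nY_i\Big\|\ge(2-\sqrt2)\,\E\Big(\sum_1^n\|Y_i\|^2\Big)^{1/2},
\]
and the constant is optimal for every such space.
\end{corollary}

Next, let $Y_1,\dots,Y_n$ be independent real observations with a common mean $\mu$ and otherwise arbitrary laws, possibly of infinite variance. The error of the sample mean $\bar Y$ is commonly gauged by
\[
\hat\sigma:=\frac1n\Big(\sum_1^n(Y_i-\bar Y)^2\Big)^{1/2}.
\]
The constants $K_p$ say exactly how much $\hat\sigma$ can overstate that error.

\begin{corollary}\label{cor:se}
For $p\ge1$ one has $\E\hat\sigma^p\le K_p\E|\bar Y-\mu|^p$, and no smaller factor serves for all $n$. In particular, $\E\hat\sigma\le(1+1/\sqrt2)\E|\bar Y-\mu|$, and $\E\hat\sigma^p\le\E|\bar Y-\mu|^p$ for $p_*\le p\le8$.
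\end{corollary}

Finally, Theorem~\ref{th:p} covers all even $p\ge4$, so that sub-Gaussian bounds pass from $S$ to $V$.

\begin{corollary}\label{cor:exp}
One has $\E e^{\lambda V^2}\le\E e^{2\lambda S^2}$ for all $\lambda\ge0$. The statement becomes false if the factor $2$ is replaced by a smaller one.
\end{corollary}

\section{Proofs}\label{proofs}

Let us first record the two-point reduction; cf.\ \cite{recenter} and \cite[Proposition~3.18]{disintegr}. If $X$ has zero mean, law $\nu$, and $c:=\E|X|/2>0$, then direct integration gives
\[
\E g(X)=\nu(\{0\})g(0)+\frac1c\iint_{a,b>0}(a+b)\,\E g(X_{a,b})\,\nu(-da)\,\nu(db)
\]
for all Borel $g\ge0$. Taking $g=1$ shows that this is a mixture. Apply it to each $X_i$ and use Tonelli's theorem. For Borel $\Phi\colon\R^n\to[0,\infty)$, the expectation $\E\Phi(X_1,\dots,X_n)$ becomes an average of the same expectations for independent zero-mean r.v.'s with at most two values each. The mixing measure does not depend on $\Phi$. So, for a given $n$, it suffices to prove \eqref{eq:MZ}, \eqref{eq:1} or \eqref{eq:Ff} for such r.v.'s.

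To prove Theorem~\ref{th:1}, introduce
\begin{equation}\label{eq:psi}
\psi(x):=|x|-\tfrac12+\tfrac12(1-|x|)_+^2,\qquad\Lambda:=\sqrt2+\tfrac12.
\end{equation}
Thus $\psi(x)=x^2/2$ for $|x|\le1$, and $\psi(x)=|x|-\frac12\le x^2/2$ for $|x|\ge1$.

\begin{lemma}\label{lem:one}
Let $X=X_{a,b}$ have characteristic function $\varphi$, and let $s:=\Lambda/\E\psi(X)$.
\begin{enumerate}
\item[(i)] If $s\le2$, then $\E|X|>\sqrt2$.
\item[(ii)] If $s>2$, then
\[
G:=\frac2\pi\int_0^\infty\frac{1-|\varphi(t)|^s}{t^2}\,dt>\sqrt2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the sign of $X$ if necessary, assume that $a\le b$. Put $q:=a/(a+b)\in(0,\frac12]$ and $m:=\E|X|$, so that
\begin{equation}\label{eq:ab}
a=\frac m{2(1-q)},\qquad b=\frac m{2q}.
\end{equation}

\noindent\textbf{(i)}\quad By \eqref{eq:ab}, $|X|>m/2$. If $m\le\sqrt2$, then \eqref{eq:psi} yields
\[
\E\psi(X)<m-\tfrac12+\tfrac12\big(1-\tfrac m2\big)^2=\tfrac m2+\tfrac{m^2}8\le\tfrac\Lambda2,
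\]
that is, $s>2$.

\medskip\noindent\textbf{(ii)}\quad Let
\[
v:=(s-2)q(1-q)>0,\qquad y:=\sqrt{1+\tfrac85v}.
\]
It is enough to establish the two inequalities
\begin{equation}\label{eq:two}
G>\frac{sm}{2y}\qquad\text{and}\qquad sm\ge2\sqrt2\,y.
\end{equation}

With $w:=4q(1-q)$, one has $|\varphi(t)|^2=1-w\sin^2\frac{(a+b)t}2$ and $(a+b)w=2m$. Use the identity $\sum_{j\in\mathbb Z}(u+j\pi)^{-2}=\sin^{-2}u$ and then integrate by parts:
\begin{align*}
G&=\frac{a+b}\pi\int_0^{\pi/2}\frac{1-(1-w\sin^2u)^{s/2}}{\sin^2u}\,du\\
&=\frac{2sm}\pi\int_0^{\pi/2}\cos^2u\,(1-w\sin^2u)^{s/2-1}\,du.
\end{align*}
Since $0<w\le1$, one has $1-w\sin^2u\ge(\cos^2u)^w$. Hence, with $x:=1+2v$,
\begin{equation}\label{eq:G}
G\ge\frac{2sm}\pi\int_0^{\pi/2}\cos^{2x}u\,du=\frac{sm}{\sqrt\pi}\,\frac{\Gamma(x+\frac12)}{\Gamma(x+1)}.
\end{equation}
As observed by Watson \cite{watson}, Gauss's formula for ${}_2F_1(-\frac12,-\frac12;x;1)$ gives
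\[
\frac{\Gamma(x+1)^2}{\Gamma(x+\frac12)^2}-x=\sum_{j\ge1}\frac{\big((-\frac12)_j\big)^2}{j!\,(x+1)_{j-1}},
\]
where $(\cdot)_j$ is the rising factorial. The right side decreases in $x$ and equals $4/\pi-1$ at $x=1$. So \eqref{eq:G} implies $G\ge sm/\sqrt{4+2\pi v}$. As $\pi/2<8/5$, the first inequality in \eqref{eq:two} follows.

For the second one we consider two cases. Both use the bound
\begin{equation}\label{eq:q}
(1-q)(1+2q)\ge1,
\end{equation}
which holds because $q\le\frac12$.

\emph{Case 1: $b\le1$.} Here $\Lambda=sab/2$. By \eqref{eq:ab}, this gives $(sm)^2=8\Lambda sq(1-q)$. Also $ab\le q/(1-q)$, so that $sq\ge2\Lambda(1-q)$. Since $2\Lambda(\Lambda-\frac85)>1$,
\begin{align*}
\tfrac18(sm)^2-y^2&=(\Lambda-\tfrac85)sq(1-q)+\tfrac{16}5q(1-q)-1\\
&\ge(1-q)^2+3q(1-q)-1\ge0,
\end{align*}
by \eqref{eq:q}.

\emph{Case 2: $b>1$.} Here $\E\psi(X)\le(1-q)a^2/2+q(b-\frac12)$, that is,
\[
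\Lambda\le\frac{(sm)^2}{8s(1-q)}+\frac{sm}2-\frac{sq}2.
\]
If $sm<2\sqrt2\,y$, it follows that
\[
\Lambda<T:=\frac{y^2}{s(1-q)}+\sqrt2\,y-\frac{sq}2.
\]
So it remains to show that $T\le\Lambda$. Let
\[
\tau:=1-\frac2s=\frac v{v+2q(1-q)},\qquad y_0:=\frac{8\sqrt2}5>\frac94,
\]
\[
L:=\frac{2\sqrt2\,(y-1)}v=\frac{2y_0}{y+1}.
\]
Then $\frac{sq}2=q+\frac v{2(1-q)}$ and, by \eqref{eq:q},
\[
\frac{y^2}{s(1-q)}=\frac{1-\tau}{2(1-q)}+\frac85q\tau\le\frac12+q-\tau\Big(\frac12-\frac35q\Big).
\]
Using also $1/(1-q)\ge1+q+q^2$, we obtain
\begin{equation}\label{eq:quad}
\frac2\tau(\Lambda-T)\ge1+\frac45q+\frac v{1-q}-L\big(v+2q(1-q)\big)\ge D-Mq+Nq^2,
\end{equation}
where
\[
D:=1+v-Lv,\qquad M:=2L-v-\tfrac45,\qquad N:=2L+v.
\]
Put $\delta:=y_0-y$ and $z:=y-1>0$, so that $v=\frac58(y^2-1)=\frac54z+\frac58z^2$. Then
\begin{align*}
D&=\tfrac58\delta^2+2\sqrt2-\tfrac{113}{40}\ge\tfrac58\delta^2,\\
M-3\delta&=\tfrac{11}5-y_0+\frac z{2+z}\Big(\tfrac72+\tfrac12z-\tfrac58z^2-2y_0\Big)<0,\\
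N&\ge\frac9{2+z}+z\ge4.
\end{align*}
In the middle line we used $\frac72+\frac12z-\frac58z^2\le\frac{18}5<2y_0$. Thus the right side of \eqref{eq:quad} is at least $\frac58\delta^2-3\delta q+4q^2$. This quadratic form is nonnegative, its discriminant being $9-10<0$. Hence $T\le\Lambda$, and \eqref{eq:two} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By \eqref{eq:R}, $K_1\ge R(1,0+)=1+1/\sqrt2$.

By the two-point reduction, and after discarding the null summands, it suffices to prove the strict version of \eqref{eq:1} when $n\ge1$ and each $X_i$ has the form $X_{a_i,b_i}$. By homogeneity, we may assume that
\[
\sum_1^n\E\psi(X_i)=\Lambda.
\]
Let $Y_i$ be the point of $[-1,1]$ nearest to $X_i$. Then $\psi(X_i)=\frac12Y_i^2+|X_i-Y_i|$, and so
\[
V\le\Big(\sum_1^nY_i^2\Big)^{1/2}+\sum_1^n|X_i-Y_i|\le\frac12+\sum_1^n\psi(X_i).
\]
Hence $\E V\le1+\sqrt2$. As $(2-\sqrt2)(1+\sqrt2)=\sqrt2$, we need only show that $\E|S|>\sqrt2$.

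Let $s_i:=\Lambda/\E\psi(X_i)$, so that $\sum1/s_i=1$. If $s_i\le2$ for some $i$, then $\E|S|\ge\E|X_i|>\sqrt2$, by Jensen's inequality and Lemma~\ref{lem:one}(i). Otherwise, let $\varphi_i$ be the characteristic function of $X_i$. One has
\[
\E\cos tS\le\prod_1^n|\varphi_i(t)|\le\sum_1^n\frac{|\varphi_i(t)|^{s_i}}{s_i}.
\]
Therefore, by Lemma~\ref{lem:one}(ii),
\[
\E|S|=\frac2\pi\int_0^\infty\frac{1-\E\cos tS}{t^2}\,dt
\ge\sum_1^n\frac1{s_i}\,\frac2\pi\int_0^\infty\frac{1-|\varphi_i(t)|^{s_i}}{t^2}\,dt>\sqrt2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
We use induction on $n$, applying the two-point reduction anew at each step. For $n\le2$ the reduction and the hypothesis give the result. Let $n\ge3$, and suppose that \eqref{eq:Ff} holds for any $n-1$ independent zero-mean summands. We may assume that each $X_i$ has the form $X_{a_i,b_i}$.

Among three real numbers, some two have a nonnegative product. So we may also assume that $(b_1-a_1)(b_2-a_2)\ge0$. Fix $z\ge0$ and let $g(u):=F'(z+u)$. By the convexity of $F$,
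\[
F\big(z+(X_1+X_2)^2\big)\ge F(z+X_1^2+X_2^2)+2X_1X_2\,g(X_1^2+X_2^2).
\]
For any function $h$ one has $\E X_{a,b}h(X_{a,b})=\frac{ab}{a+b}\big(h(b)-h(-a)\big)$. So the expectation of the last term above is a positive multiple of
\[
g(b_1^2+b_2^2)-g(a_1^2+b_2^2)-g(b_1^2+a_2^2)+g(a_1^2+a_2^2).
\]
This is nonnegative, because $g$ is convex and $(b_1^2-a_1^2)(b_2^2-a_2^2)\ge0$.

Conditioning on $X_3,\dots,X_n$ and taking $z=X_3^2+\dots+X_n^2$, we get
\[
\E F(V^2)\le\E F\big((X_1+X_2)^2+X_3^2+\dots+X_n^2\big).
\]
By the induction hypothesis for $X_1+X_2,X_3,\dots,X_n$, the right side is at most $\E f(S)$.
\end{proof}

Theorem~\ref{th:p} requires two pointwise inequalities. From now on, $r:=p/2$.

\begin{lemma}\label{lem:mid}
Let $p_*\le p\le8$, $z\ge0$ and $g(u):=r(z+u)^{r-1}$. Then for all real $x$ and $y$
\begin{equation}\label{eq:mid}
\big(z+(x+y)^2\big)^r-(z+x^2+y^2)^r\ge2xy\big(g(x^2)+g(y^2)-g(0)\big).
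\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|x|\ge|y|>0$ and, rescaling $z$, that $x^2+y^2=1$. Let $v:=2|xy|\in(0,1]$, and let $U$ be uniformly distributed between $1$ and $1+2xy$. The left side of \eqref{eq:mid} equals $2xy\E g(U)$. So we must show that $xy\,\ell(g)\ge0$, where
\begin{gather*}
\ell(g):=\E g(U)-g(x^2)-g(y^2)+g(0)=\int_0^\infty g'(u)W(u)\,du,\\
W(u):=\P(U>u)-\mathbf I\{u<x^2\}-\mathbf I\{u<y^2\}.
\end{gather*}
Note that $W\le0$ on $(0,x^2)$ and $W\ge0$ on $(x^2,\infty)$. For $\beta>0$, write $g_\beta(u):=u^\beta$ and $h:=g'/g_\beta'>0$. The sign pattern of $W$ shows that
\begin{equation}\label{eq:comp}
\begin{aligned}
\ell(g)&\le h(x^2)\,\ell(g_\beta)\quad\text{if $h$ is nonincreasing},\\
\ell(g)&\ge h(x^2)\,\ell(g_\beta)\quad\text{if $h$ is nondecreasing}.
\end{aligned}
\end{equation}
Also, $(\ln h)'(u)=\frac{r-2}{z+u}+\frac{1-\beta}u$.

\emph{Case 1: $xy<0$.} Take $\beta=3$. Then $h$ is nonincreasing, since $r\le4$, and
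\[
\ell(g_3)=\frac{1-(1-v)^4}{4v}-\Big(1-\frac34v^2\Big)=-\frac v4(1-v)(6-v)\le0.
\]
By \eqref{eq:comp}, $\ell(g)\le0$.

\emph{Case 2: $xy>0$.} Take $\beta=p_*/2-1$, and let $\alpha:=1-\beta\in(0.36,0.37)$. Then $h$ is nondecreasing, since $r-2\ge-\alpha$. By \eqref{eq:comp}, it suffices to show that $\ell(g_\beta)\ge0$, that is,
\[
A(v):=\int_0^1(1+uv)^\beta\,du\ge|x|^{2\beta}+|y|^{2\beta}=:B(v).
\]
The function $A$ is concave, $A(0)=1$, and $A(1)=2^\alpha$ by \eqref{eq:p*}. So $A(v)\ge1+cv$ with $c:=2^\alpha-1$. We shall check that $B(v)\le1+cv$; equality holds at $v=0$ and at $v=1$.

Write $v=1/\cosh t$ with $t>0$. Then $x^2$ and $y^2$ equal $e^{\pm t}/(2\cosh t)$, whence
\[
B(v)=2^\alpha\,\frac{\cosh\beta t}{\cosh^\beta t},\qquad
B'(v)=Q(t):=2^\alpha\beta\,\frac{\sinh\alpha t\,\cosh^\alpha t}{\sinh t}.
\]
Since $\alpha\beta>0.23>1-2^{-\alpha}$, one has $Q(0+)=2^\alpha\alpha\beta>c$. Since $2\alpha<1$, one has $Q(t)\to0$ as $t\to\infty$. Further, $Q'(t)$ has the sign of
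\[
\alpha\cosh\alpha t\,\sinh t\,\cosh t+\sinh\alpha t\,(\alpha\sinh^2t-\cosh^2t).
\]
This is a nontrivial linear combination of the six exponentials $e^{\pm\alpha t}$, $e^{\pm(2-\alpha)t}$, $e^{\pm(2+\alpha)t}$. So it has at most five real zeros, counted with multiplicity. It is odd and its derivative vanishes at $0$, so that the zero at $0$ is at least triple. Hence it has at most one positive zero.

It follows that $Q-c$ changes sign exactly once on $(0,\infty)$, from $+$ to $-$. As $v$ is decreasing in $t$, the function $B(v)-1-cv$ first decreases and then increases on $[0,1]$. It vanishes at both endpoints, and is therefore nonpositive.
\end{proof}

\begin{lemma}\label{lem:large}
Let $p\ge8$ and $K:=\max_{0\le q\le1}R(p,q)$. Then for all real $x$ and $y$
\begin{equation}\label{eq:large}
K|x+y|^p-(x^2+y^2)^r\ge2^{r-1}xy\big(|x|^{p-2}+|y|^{p-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
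Both sides are homogeneous of degree $p$. If $xy\ge0$, assume that $|x|+|y|=1$; then \eqref{eq:large} reads $K\ge R(p,|x|)$.

If $xy<0$, assume that $x^2+y^2=1$, and put $v:=2|xy|$ and $\delta:=\sqrt{1-v^2}$. Then $x^2$ and $y^2$ equal $(1\pm\delta)/2$. Since $K\ge R(p,0)=1$, it is enough to show that
\[
\frac{1-(1-v)^r}v\le\frac{(1+\delta)^{r-1}+(1-\delta)^{r-1}}2.
\]
The left side equals $r\int_0^1(1-uv)^{r-1}du$, which is convex in $v\in[0,1]$. So it is at most $1+(r-1)(1-v)$. As $r\ge4$, the second derivative of the right side in $\delta$ is at least $(r-1)(r-2)\ge2(r-1)$. So the right side is at least $1+(r-1)\delta^2$. Finally, $\delta^2\ge1-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]\

\noindent\textbf{(i)}\quad The case $n=1$ shows that $K_p\ge1$. For the converse, the two-point reduction allows us to assume that the $X_i$ are bounded. Let $S_j:=\sum_{i\le j}X_i$ and $Z_j:=\sum_{i>j}X_i^2$. Apply \eqref{eq:mid} to the independent r.v.'s $x=S_{j-1}$, $y=X_j$ and $z=Z_j$. Each term on the right contains a zero-mean factor independent of the rest of that term. Hence
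\[
\E(S_j^2+Z_j)^r\ge\E(S_{j-1}^2+Z_{j-1})^r,\qquad j=1,\dots,n.
\]
Together these inequalities give $\E|S|^p\ge\E V^p$.

\medskip\noindent\textbf{(ii)}\quad Let $K$ be as in Lemma~\ref{lem:large}. For independent bounded zero-mean $x=X_1$ and $y=X_2$, the right side of \eqref{eq:large} has zero mean. So the hypothesis of Theorem~\ref{th:red} holds with $F(u)=u^r$ and $f=K|\cdot|^p$, and we get $K_p\le K$. The pair \eqref{eq:pair} gives $K_p\ge K$.

Next, $R(p,q)=1+(2^{r-1}-p)q+o(q)$ as $q\downarrow0$, and $2^{r-1}>p$ for $p>8$. So $K>1$. Since $R(p,q)=R(p,1-q)$, $R(p,0)=1$ and $R(p,\frac12)=2^{1-r}<1$, the maximum is attained in $(0,\frac12)$.

\medskip\noindent\textbf{(iii)}\quad For $p<2$ one has $K_p\ge R(p,\frac12)=2^{1-r}>1$. For $2<p<p_*$, let $n=2$ and let $X_1,X_2$ be independent copies of $X_{q,1-q}$. As $q\downarrow0$,
\begin{align*}
\E|S|^p-\E V^p&=(2^p-2^r)\big((1-q)^2q^p+q^2(1-q)^p\big)\\
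&\quad+2q(1-q)\big((1-2q)^p-(1-2q+2q^2)^r\big)\\
&=(2^p-2^r-2p)q^2+o(q^2).
\end{align*}
This is negative for small $q$, so that $K_p>1$. The last assertion of (iii) now follows from (i), (ii) and the identity $\E S^2=\E V^2$.

\medskip\noindent\textbf{(iv)}\quad For $p>8$, \eqref{eq:R} gives $K_p\le1+2^{r-3}<2^r$; for $p_*\le p\le8$ use (i). For $q\le\frac12$,
\[
0\le R(p,q)-2^{r-1}q(1-q)^{p-1}\le2.
\]
The maximum of $q(1-q)^{p-1}$ is attained at $q=1/p$ and is asymptotic to $1/(ep)$. The asymptotic relation thus follows from (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vec}]
Approximating each $Y_i$ by its conditional expectations given finite sub-$\sigma$-algebras of $\sigma(Y_i)$, we may assume that it takes finitely many values in a space $L^1(\nu)$. For $\nu$-almost all $t$, the r.v.'s $Y_i(t)$ are independent and have zero mean. Apply \eqref{eq:1} to them, integrate in $t$, and use Minkowski's inequality
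\[
\int\Big(\sum_1^nY_i(t)^2\Big)^{1/2}\nu(dt)\ge\Big(\sum_1^n\|Y_i\|^2\Big)^{1/2}.
\]
Optimality is seen on any one-dimensional subspace.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:se}]
With $X_i:=Y_i-\mu$ one has $n(\bar Y-\mu)=S$ and $n^2\hat\sigma^2=V^2-S^2/n\le V^2$. This gives the inequality. Appending observations identically equal to $\mu$ leaves $S$ and $V$ unchanged and makes $n\hat\sigma$ increase to $V$. So optimality follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
By Theorem~\ref{th:p}(iv) and the equality $K_2=1$, one has $\E V^{2j}\le2^j\E S^{2j}$ for all integers $j\ge1$. It remains to sum the exponential series. Suppose now that the inequality holds with some $c>0$ in place of $2$. For the pair \eqref{eq:pair}, $S^2\le1$, while $V^2=2(1-q)^2$ with positive probability. Letting $\lambda\to\infty$ gives $c\ge2(1-q)^2$, and letting $q\downarrow0$ gives $c\ge2$.
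\end{proof}

\end{document}
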